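# Bounded optimality gaps in the Halfin–Whitt regime with general service times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonpreemptive scheduling of a multiclass many-server queue in the Halfin–Whitt regime, with linear holding costs, discounting and class-dependent service distributions. The hazard rates must satisfy a smoothness condition that covers lognormal, phase-type and Pareto laws. We construct an index policy whose optimality gap is bounded in the system size $n$. The indices come from one infinite-dimensional Gaussian control problem, which does not depend on $n$. The optimal cost equals $\sqrt n$ times the value of that problem, up to a bounded error. Earlier gaps for this model, of order $o(\sqrt n)$ and polylogarithmic in $n$, required exponential service times.

## 1. Introduction

In the Halfin–Whitt regime [14], the number of servers differs from the offered load $n$ by a term of order $\sqrt n$, and holding costs are also of order $\sqrt n$. Exact optimization is out of reach, so one solves a limiting control problem and translates its solution into a policy. The *optimality gap* of that policy is the excess of its cost over the optimum.

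For exponential service times, Harrison and Zeevi [15] and Atar, Mandelbaum and Reiman [7] formulated the diffusion control problem for a multiclass queue. The latter obtained a gap of $o(\sqrt n)$; see [5] for networks. Ata and Gurvich [3] lowered the gap to $O(\log^k n)$ by solving a different diffusion problem for each $n$, with a control-dependent variance. Error bounds for related approximations of control problems appear in [1, 10, 22], and computational methods in [4]. All of these works have a finite-dimensional state. Their error bounds rest on regularity of a finite-dimensional Bellman equation or on a fixed number of periods.

Service times in call centers, however, are close to lognormal [11]. With general service laws the Halfin–Whitt limit is infinite-dimensional even for one class [16, 20]. Aghajani and Ramanan [2] gave a Markovian description of that limit and pointed to control as a possible use of it. Multiclass scheduling with general service laws has been studied at the fluid scale [6]. We know of no published diffusion-scale optimality result for class-dependent laws such as the lognormal, even with a gap of $o(\sqrt n)$.

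We prove that the gap can be made $O(1)$ for such laws. The comparison is with all nonpreemptive policies, including those that idle or use the ages of the jobs in service. For exponential service times, the result removes the logarithms from [3] and shows that a control-dependent variance is not needed.

As in [3, 9, 13], we compare generators. This normally requires a bound on the third derivative of the value function. Here the Bellman equation is degenerate and infinite-dimensional, and the control acts in directions that the noise need not reach, so elliptic estimates are unavailable. We use two observations instead.

- The value function is convex and has a locally Lipschitz gradient.
- After mollification, its second derivatives are semimartingales along the path of the queue, and their drift is controlled by the excess cost of the policy in use. Their quadratic variation then bounds the third derivatives on average.

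The resulting estimate involves the square root of the error that it is meant to bound, and therefore closes.

Our state descriptor is a multiclass variant of the one in [2], and our Volterra equation is a controlled version of Reed's [20]. Mollifying a value function to obtain error bounds goes back to Krylov [18]. The coupling in Lemma 5.1 follows the dyadic scheme of [17].

**Organization of the paper.** Section 2 gives the model and the main theorem. Sections 3 and 4 introduce and solve the Gaussian problem. Section 5 analyzes index policies, and Section 6 proves the main theorem. Section 7 concludes. Auxiliary lemmas are proved in the Appendix.

## 2. Problem formulation

Jobs of classes $i\in\{1,\dots,I\}$ share $N$ identical servers. Class-$i$ jobs arrive in a Poisson stream of rate $n\lambda_i>0$ and cost $c_i>0$ per unit of waiting time. Their service times have survival function $\bar F_i>0$, density $f_i$, hazard rate $h_i=f_i/\bar F_i$ and finite mean $1/\mu_i$.

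**Assumption 2.1.** Each $h_i$ belongs to $C^2[0,\infty)$, and for some $\eta>0$,
$$h_i'(a)=O(a^{-1-\eta}),\qquad h_i''(a)=O(a^{-2-\eta})\qquad\text{as }a\to\infty .$$

In particular $\bar h=\max_i\sup h_i<\infty$. The assumption holds for every lognormal law, every phase-type law and every Pareto (Lomax) law with finite mean.

**Heavy-traffic scaling.** We normalize $\sum_i\lambda_i/\mu_i=1$, so that $n\ge1$ is the offered load. We fix $K>0$ and assume $|N-n|\le K\sqrt n$. Put
$$\varepsilon=n^{-1/2},\qquad \delta=\sqrt\varepsilon .$$
Constants $C$ may depend on $(\lambda_i,\bar F_i,c_i)$, on $K$ and on the discount rate $\gamma>0$. They do not depend on $n$, the initial state or the policy. For a process $\xi$ we write
$$\langle\xi\rangle=\mathbb E\int_0^\infty e^{-\gamma t}\xi_t\,dt .$$

### 2.1. System dynamics

The state is $\mathbf x=(Q,\nu)$. Here $Q_i$ is the number of waiting class-$i$ jobs, and $\nu_i$ has a unit mass at the age (elapsed service time) of each class-$i$ job in service. We write $q=\varepsilon Q$ and $|q|_1=\sum_iq_i$.

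**Definition 2.1.** An *admissible policy* is a càdlàg state process, adapted to some filtration, with the following properties.

- Class-$i$ arrivals have intensity $n\lambda_i$.
- A class-$i$ job in service ages at unit rate, and completes service with intensity $h_i(a)$ at age $a$.
- No two arrivals or completions coincide.
- Waiting jobs may enter service, with age $0$, at any time, provided that at most $N$ jobs are in service. Service is never interrupted.

The cost of a policy $\pi$ is $J^n(\mathbf x,\pi)=\langle c\cdot Q\rangle$, and $V^n(\mathbf x)=\inf_\pi J^n(\mathbf x,\pi)$. Let $\mathcal X^n$ be the set of states in which no server is idle if a job waits, $|q|_1\le K$, and
$$\Big|\nu_i([b,\infty))-n\lambda_i\int_b^\infty\bar F_i\Big|\le K\sqrt n\qquad\text{for all }i\text{ and }b\ge0. \tag{2.1}$$

Put $g_{i,a}(s)=\bar F_i(a+s)/\bar F_i(a)$. The *forward curve* of the state $\mathbf x$ is the function
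$$y^{\mathbf x}(s)=\varepsilon\Big[\sum_i\Big(\int g_{i,a}(s)\,\nu_i(da)+Q_i\bar F_i(s)+n\lambda_i\int_0^s\bar F_i\Big)-N\Big],\qquad s\ge0. \tag{2.2}$$
It is the scaled expected excess of jobs over servers $s$ time units from now, if nobody had to wait from now on. Admitting a job to service does not change it.

Let $\mathbb H\supset\mathbb D$ be the Hilbert spaces of functions on $[0,\infty)$ with norms
$$|y|^2=\int_0^\infty\frac{y(s)^2+y'(s)^2}{(1+s)^6}\,ds,\qquad \|y\|^2=|y|^2+|y'|^2 .$$
Then $|y(s)|\le C(1+s)^3|y|$. The shift $S_ty=y(t+\cdot)$ has norm at most $(1+t)^3$ on both spaces, and $f_i\in\mathbb D$.

In Sections 3 and 4 we construct a convex, differentiable function $V:\mathbb H\to\mathbb R_+$ that depends on neither $n$ nor $N$. The *index* of class $i$ is
$$M_i(y)=c_i+DV(y)[f_i].$$

**Definition 2.2.** Let $\tau\ge0$. A *$\tau$-index policy* is an admissible policy that never idles a server while a job waits, and that acts as follows at a service completion. It admits a job from a nonempty queue whose index is within $\tau$ of the largest index among the nonempty queues. Indices are evaluated at the forward curve just before the completion.

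**Theorem 2.1.** *Under Assumption 2.1 there is a constant $C$ such that, for all $n\ge1$, $\mathbf x\in\mathcal X^n$, $\tau\ge0$ and every $\tau$-index policy $\pi$,*
$$\sqrt n\,V(y^{\mathbf x})-C\ \le\ V^n(\mathbf x)\ \le\ J^n(\mathbf x,\pi)\ \le\ \sqrt n\,V(y^{\mathbf x})+C(1+\tau\sqrt n).$$
*In particular, serving the nonempty class with the largest index has an optimality gap of at most $2C$.*

### 2.2. Toward a Gaussian control problem

Let $y_t$ be the forward curve at time $t$. An arrival of class $i$ adds $\varepsilon g_{i,0}$ to it, and a completion at age $a$ subtracts $\varepsilon g_{i,a}$. It is convenient to label all these jumps by marks in one interval.

**Lemma 2.1.** *There are a Lipschitz curve $g:[0,1]\to\mathbb D$, whose derivative $\dot g$ is Lipschitz into $\mathbb H$, and marks $\zeta_i^+,\zeta_i(a)\in[0,1]$, such that*
$$g(\zeta_i^+)=g_{i,0},\qquad g(\zeta_i(a))=-g_{i,a},\qquad|\zeta_i'(a)|\le C(1+a)^{-1-\eta/2}.$$

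Arrivals and completions form a marked point process $\mathcal N$ with intensity $\varepsilon^{-2}\Lambda_t(d\zeta)$. The measure $\Lambda_t$ and its fluid counterpart $\Lambda$ are given by
$$\int\psi\,d\Lambda_t=\sum_i\Big(\lambda_i\psi(\zeta_i^+)+\varepsilon^2\!\int\psi(\zeta_i(a))h_i(a)\,\nu_i(t,da)\Big),$$
$$\int\psi\,d\Lambda=\sum_i\lambda_i\Big(\psi(\zeta_i^+)+\int\psi(\zeta_i(a))f_i(a)\,da\Big).$$
Note that $\Lambda_t([0,1])\le C$. Write $q\cdot f=\sum_iq_if_i$. Since $\partial_ag_{i,a}=g_{i,a}'+h_i(a)g_{i,a}$, differentiating (2.2) between jumps gives the exact equation
$$dy_t=(y_t'+q_t\cdot f)\,dt+d\mathcal M_t,\qquad d\mathcal M_t=\varepsilon\int g(\zeta)\big(\mathcal N(dt,d\zeta)-\varepsilon^{-2}\Lambda_t(d\zeta)\,dt\big). \tag{2.3}$$
The capacity constraint reads $|q_t|_1\ge y_t(0)^+$, with equality under work conservation.

The policy influences the noise only through $\Lambda_t$. We measure this influence by
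$$D_t=\varepsilon^{-1}\sup\Big\{\int\psi\,d(\Lambda_t-\Lambda):\ |\psi|\le1,\ \operatorname{Lip}\psi\le1\Big\}.$$

**Lemma 2.2.** *For $\mathbf x\in\mathcal X^n$ and any admissible policy, $\|y_0\|\le C$ and*
$$D_t\le R_t+C|q_t|_1+C\int_0^t|q_u|_1\,du,$$
*where $R_t\ge0$ and $\mathbb ER_t^p\le C_p(1+t)^{p}$ for every $p\ge1$.*

## 3. An approximating Gaussian control problem (AGCP)

Let $G=\int g\,d\beta$, where $\beta$ is white noise on $[0,1]$ with intensity $\Lambda$. Thus $G$ is a centered Gaussian element of $\mathbb D$ with covariance
$$\mathbb E\,G(s)G(s')=\sum_i\lambda_i\Big(\bar F_i(s)\bar F_i(s')+\int_0^\infty g_{i,a}(s)g_{i,a}(s')f_i(a)\,da\Big).$$
Let $B$ be a $\mathbb D$-valued Wiener process with $B_1$ distributed as $G$, and put $Z_t=\int_0^tS_{t-u}\,dB_u$.

A *control* is a process $U$ with values in the probability simplex of $\mathbb R^I$, progressively measurable for the filtration of $B$. For $y\in\mathbb H$, the AGCP is
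$$V(y)=\inf_U\langle c\cdot\hat q\rangle,\qquad \hat q_t=\hat y_t(0)^+U_t,\qquad \hat y_t=S_ty+\int_0^tS_{t-u}(\hat q_u\cdot f)\,du+Z_t. \tag{3.1}$$
Evaluating at $s=0$ shows that $x_t=\hat y_t(0)$ solves
$$x=b+\sum_if_i*(U_ix^+), \tag{3.2}$$
with $b(t)=y(t)+Z_t(0)$. Picard iteration gives a unique solution of (3.2), which then determines $\hat y$.

**Lemma 3.1.** *All functions below are locally integrable.*

*(a) If $u,b\ge0$ and $u\le b+\sum_if_i*(U_iu)$, then $u(t)\le b(t)+\bar h\int_0^tb$.*

*(b) Suppose that $q\ge0$ and $|q|_1\ge b+\sum_if_i*q_i$. Let $U=q/|q|_1$, chosen arbitrarily when $q=0$. Then the solution of (3.2) satisfies $x^+U\le q$.*

*Proof.* Integrating the inequality in (a) over $[0,t]$ gives $\sum_i\bar F_i*(U_iu)(t)\le\int_0^tb$. Now use $f_i\le\bar h\bar F_i$. For (b), the function $u=(x^+-|q|_1)^+$ satisfies the hypothesis of (a) with $b=0$. ∎

**Roadmap for the remainder of the paper.** Section 4 establishes the regularity of $V$ and its Bellman equation. Section 5 shows that an index policy keeps the queue, up to a bounded discounted error, in the classes of lowest index. Section 6 bounds the error made in replacing the jumps by Gaussian noise.

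## 4. Solution to the AGCP

**Theorem 4.1.** *The function $V$ is convex, nondecreasing, Lipschitz and Fréchet differentiable on $\mathbb H$, and*
$$|DV(y)-DV(z)|\le C(1+|y|)\,|y-z|. \tag{4.1}$$

Consequently $0\le M_i\le C$. Define
$$\underline M=\min_iM_i,\qquad H(y)=y(0)^+\underline M(y),\qquad P_t\phi(y)=\mathbb E\phi(y+\sqrt t\,G),$$
and, for $y\in\mathbb D$,
$$\ell(y)=\gamma V(y)-DV(y)[y']-H(y).$$

**Theorem 4.2.** *For $y\in\mathbb D$, the function $V$ satisfies the Bellman equation in the form*
$$P_tV(y)-V(y)=\int_0^tP_s\ell(y)\,ds. \tag{4.2}$$
*Moreover, for $t\le1$,*
$$|P_tM_i(y)-M_i(y)|\le Ct(1+\|y\|)^2. \tag{4.3}$$

**Proof of Theorem 4.1.** Call a progressive process $q\ge0$ feasible for $y$ if
$$|q_t|_1\ge y(t)+Z_t(0)+\sum_if_i*q_i(t)\qquad\text{for all }t.$$
Every $\hat q$ in (3.1) is feasible. By Lemma 3.1(b), every feasible $q$ of finite cost dominates some $\hat q$. So $V(y)$ is the infimum of $\langle c\cdot q\rangle$ over feasible $q$. The feasible pairs $(y,q)$ form a convex set, and decreasing $y$ preserves feasibility. Hence $V$ is convex and nondecreasing.

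Fix $U$, and let $x_0,x_\pm$ solve (3.2) for the initial curves $y$ and $y\pm v$. By Lemma 3.1(a),
$$|x_\pm-x_0|(t)\le\varrho(t):=C(1+t)^4|v|.$$
So the cost is Lipschitz in $y$, uniformly in $U$.

Put $u=x_+^++x_-^+-2x_0^+$. If $|x_0|>\varrho$, the three solutions have the same sign and $u=1\{x_0>0\}\sum_if_i*(U_iu)$. Otherwise $u\le2\varrho$. Therefore
$$u^+\le2\varrho\,1\{|x_0|\le\varrho\}+\sum_if_i*(U_iu^+),$$
and Lemma 3.1(a) gives $\langle u^+\rangle\le C\langle\varrho\,1\{|x_0|\le\varrho\}\rangle$.

The process $x_0$ is a continuous semimartingale. Its martingale part is $B_t(0)$, with variance rate $\Lambda([0,1])>0$. Its drift is
$$y'(t)+Z_t'(0)+\sum_i\big(f_i(0)\hat q_i+f_i'*\hat q_i\big)(t).$$
By Tanaka's formula and Lemma 3.1(a), its expected local time on $[0,T]$, at any level, is at most $C(1+T)^C(1+|y|)$. Apply the occupation formula on unit time intervals and sum. This gives $\langle u^+\rangle\le C(1+|y|)|v|^2$. Taking $U$ nearly optimal for $y$, we obtain
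$$V(y+v)+V(y-v)-2V(y)\le L|v|^2,\qquad L=C(1+|y|).$$

For a subgradient $p$ at $y$, it follows that $0\le V(y+v)-V(y)-p[v]\le L|v|^2$. So $V$ is differentiable. Combining this with convexity at $y$ and at $z$ gives
$$(DV(z)-DV(y))[k]\le L|z-y+k|^2\qquad\text{for all }k\in\mathbb H.$$
Taking $|k|=|z-y|$ proves (4.1). ∎

**Proof of Theorem 4.2.** The space $\mathbb H$ is separable, and the cost is Lipschitz in $y$ uniformly in $U$. Nearly optimal controls can therefore be chosen constant on the cells of a countable partition of $\mathbb H$. The usual concatenation argument (cf. [12, Chapter 2]) gives
$$V(y)=\inf_U\mathbb E\Big[\int_0^te^{-\gamma u}c\cdot\hat q_u\,du+e^{-\gamma t}V(\hat y_t)\Big].$$
For $y\in\mathbb D$ and $t\downarrow0$, we have in $L^2(\Omega;\mathbb H)$, uniformly in $U$,
$$\hat y_t=y+B_t+ty'+y(0)^+\int_0^tU_u\cdot f\,du+o(t).$$
By (4.1), the dynamic programming identity becomes
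$$0=P_tV(y)-V(y)-\gamma tV(y)+tDV(y)[y']+tH(y)+o(t).$$
Thus $(P_tV-V)/t\to\ell$ on $\mathbb D$. By (4.1), this quotient is bounded by $C(1+|y|)$. Hence $s\mapsto P_sV(y)$ has the continuous right derivative $P_s\ell(y)$, which proves (4.2).

Finally, (4.1) gives $|\ell(y+rf_i)-\ell(y)|\le Cr(1+\|y\|)^2$ for $0\le r\le1$. Taking difference quotients of (4.2) in the direction $f_i$ proves (4.3). ∎

## 5. The performance analysis of index policies

A *driven system* is a solution of (2.3) in which

- $\|y_0\|\le C$;
- $\mathcal N$ is a marked point process with intensity $\varepsilon^{-2}\Lambda_t$, where $\Lambda_t([0,1])\le C$;
- $q_t=y_t(0)^+U_t$ for a progressive, simplex-valued process $U$.

Every work-conserving policy gives a driven system. For a driven system we write
$$x_t=y_t(0),\qquad Y_t=1+\|y_t\|,\qquad \bar D=1+\langle DY^2\rangle,\qquad \Gamma_t=\sum_iq_{i,t}\big(M_i-\underline M\big)(y_t).$$

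In mild form, (2.3) is (3.1) with $\mathcal M$ in place of $B$. The Burkholder–Rosenthal inequality in $\mathbb D$ and Lemma 3.1(a) give
$$\mathbb EY_t^p\le C_p(1+t)^{C_p}\qquad\text{for every }p. \tag{5.1}$$

A *test function* is a Gateaux differentiable $\phi:\mathbb H\to\mathbb R$ whose Lipschitz constant on balls grows polynomially with the radius. Put
$$\mathcal J_\Lambda\phi(y)=\varepsilon^{-2}\int\big(\phi(y+\varepsilon g)-\phi(y)-\varepsilon D\phi(y)[g]\big)\,d\Lambda,$$
$$\mathcal L_t\phi=D\phi(y_t)[y_t'+q_t\cdot f]+\mathcal J_{\Lambda_t}\phi(y_t).$$
Between jumps, $y_t$ is absolutely continuous in $\mathbb H$. So (5.1) yields Dynkin's formula
$$\langle\gamma\phi(y)-\mathcal L\phi\rangle=\phi(y_0). \tag{5.2}$$

Suppose that $|D\phi(y+r\varepsilon g(\zeta))-D\phi(y)|\le Lr\varepsilon$ for all $r,\zeta\in[0,1]$. Then the integrand of $\mathcal J_\Lambda\phi(y)$, including the factor $\varepsilon^{-2}$, is bounded by $CL$ and is $CL$-Lipschitz in $\zeta$. Hence
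$$|\mathcal J_{\Lambda_t}\phi(y)-\mathcal J_\Lambda\phi(y)|\le CL\varepsilon D_t. \tag{5.3}$$

Let $\Xi$ be the compensated compound Poisson process with generator $\mathcal J_\Lambda$. For $s\le\varepsilon$, all moments of $\|\Xi_s\|/\delta$ are bounded uniformly in $n$.

**Lemma 5.1.** *For every $s\ge0$ there is a coupling with $\mathbb E|\Xi_s-\sqrt s\,G|^2\le C\varepsilon^2$.*

**Lemma 5.2.** *Suppose that $|\phi(0)|\le C$ and $|\phi(y)-\phi(z)|\le C(1+|y|+|z|)^2|y-z|$. There is a test function $\phi^\sharp$, an average of translates of $\phi$ obeying the same bounds, such that*
$$\Big|\phi^\sharp(y)-\varepsilon^{-1}\!\int_0^\varepsilon P_s\phi(y)\,ds\Big|\le C\varepsilon(1+|y|)^2,$$
$$\big|\mathcal L_t\phi^\sharp-\varepsilon^{-1}(P_\varepsilon\phi-\phi)(y_t)\big|\le C(Y_t^3+D_tY_t^2).$$

Applying (5.2) to $\phi^\sharp$ gives
$$|\langle(P_\varepsilon\phi-\phi)(y)\rangle|\le C\varepsilon\bar D. \tag{5.4}$$
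For $\phi(y)=|y(0)-r|-|r|$ we have $P_\varepsilon\phi-\phi\ge C^{-1}\delta\,1\{|y(0)-r|\le\delta\}$, uniformly in $r$. Covering an interval by intervals of length $2\delta$, we obtain
$$\langle1\{|x|\le\delta a\}\rangle\le C\delta(1+a)\bar D,\qquad a\ge0. \tag{5.5}$$

**Theorem 5.1.** *Under a $\tau$-index policy started in $\mathcal X^n$, we have $\bar D\le C$ and $\langle\Gamma\rangle\le C(\varepsilon+\tau)$.*

*Proof.* Since $|q_t|_1=x_t^+$, Lemma 2.2 and (5.1) show that every moment of $D_t$ grows at most polynomially in $t$. In particular $\bar D\le C$.

Let $z_i=M_i^\sharp(y_t)\in[0,C]$ and $b_t=CY_t^3(1+D_t)$. By (4.3) and Lemma 5.2,
$$|z_i-M_i(y_t)|\le\varepsilon b_t,\qquad|\mathcal L_tM_i^\sharp|\le b_t .$$
Put $A_r=\{i:z_i>r\}$ and $q(A)=\sum_{i\in A}q_i$, and consider
$$\Phi(q,z)=\sum_{i,j}q_iq_j\min(z_i,z_j)=\int_0^Cq(A_r)^2\,dr .$$
We split the drift of $\Phi(q_t,z_t)$ into three parts.

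*The motion of $z$, with $q$ frozen.* The function $\Phi(q,\cdot)$ is concave, and its supergradients have $\ell^1$ norm $(x_t^+)^2$. So this part is at most $(x_t^+)^2b_t$.

*The interaction of simultaneous jumps.* Jumps occur at rate at most $C\varepsilon^{-2}$. At a jump, $q_iq_j$ changes by at most $C\varepsilon(1+x_t^+)$ and $z$ changes by at most $C\varepsilon b_t$. So this part is at most $C(1+x_t^+)b_t$.

*The motion of $q$, with $z$ frozen.* Write $\lambda(A)=\sum_{i\in A}\lambda_i$ and $\lambda=\sum_i\lambda_i$. A level $r$ with $q(A_r)=0$ contributes at most $C$. Otherwise all servers are busy and $r<z^*:=\max\{z_i:q_i>0\}$.

In that case $q(A_r)$ rises by $\varepsilon$ at rate $\varepsilon^{-2}\lambda(A_r)$. Completions occur at rate $\varepsilon^{-2}d_t$, where $|d_t-\lambda|\le\varepsilon D_t$. If $r<z^*-2\varepsilon b_t-\tau$, every completion is followed by an admission from $A_r$. The drift of $q(A_r)^2$ is therefore at most
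$$\frac{2q(A_r)}\varepsilon\Big(\lambda(A_r)-\lambda+\lambda\,1\{z^*-2\varepsilon b_t-\tau\le r<z^*\}\Big)+C(1+x_t^+D_t).$$
Always $\lambda(A_r)\le\lambda$. For $r\ge\min_iz_i$ we have $\lambda(A_r)-\lambda\le-\lambda_{\min}$, where $\lambda_{\min}=\min_i\lambda_i$. Moreover,
$$\int_{\min z}^Cq(A_r)\,dr=\sum_iq_i(z_i-\min z)\ge\Gamma_t-2\varepsilon b_tx_t^+ .$$

Altogether, the drift of $\Phi$ is at most
$$-2\lambda_{\min}\varepsilon^{-1}\Gamma_t+C(1+x_t^+)^2b_t+C\varepsilon^{-1}\tau x_t^+ .$$
Since $\Phi\ge0$ and $\Phi(q_0,z_0)\le C$, Dynkin's formula gives the claim. ∎

## 6. Proof of the main result

The central estimate is the following.

**Theorem 6.1.** *For every driven system with $\bar D<\infty$,*
$$-C\varepsilon\bar D\ \le\ \langle c\cdot q\rangle-V(y_0)\ \le\ 2\langle\Gamma\rangle+C\varepsilon\bar D .$$

We first deduce the main theorem from it.

**Proof of Theorem 2.1.** Since $\varepsilon J^n=\langle c\cdot q\rangle$, the upper bound follows from Theorems 5.1 and 6.1.

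For the lower bound, take any admissible policy of finite cost. Let $\tilde y$ be the driven system with the same $y_0$, the same point process, and $U=q/|q|_1$. By the capacity constraint and Lemma 3.1(b), $\tilde q\le q$. Put
$$\Delta_t=|q_t-\tilde q_t|_1,\qquad \bar\Delta_t=\Delta_t+\int_0^t\Delta_u\,du .$$
By Lemma 2.2 and (5.1), $D_t\le\tilde R_t+C\bar\Delta_t$, where all moments of $\tilde R_t$ grow at most polynomially. Also $D_t\le C/\varepsilon$. Distinguishing whether or not $\tilde Y_t^2\le1/\delta$, we get
$$D_t\tilde Y_t^2\le\tilde R_t\tilde Y_t^2+C\delta^{-1}\bar\Delta_t+C\tilde Y_t^6 .$$
So the driven system $\tilde y$ has $\bar D\le C+C\delta^{-1}\langle\Delta\rangle$. Theorem 6.1 now gives
$$\langle c\cdot q\rangle\ge\langle c\cdot\tilde q\rangle+\min_ic_i\,\langle\Delta\rangle\ge V(y_0)-C\varepsilon+\big(\min_ic_i-C\delta\big)\langle\Delta\rangle .$$
For large $n$ the last term is nonnegative. For the remaining $n$ the bound is trivial, because $V(y_0)\le C$. ∎

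To prove Theorem 6.1 we use the Cameron–Martin space of $G$,
$$\mathbb K=\Big\{\int\varphi g\,d\Lambda:\varphi\in L^2(\Lambda)\Big\}.$$
The norm $\|u\|_*$ is the least $L^2(\Lambda)$ norm of a function $\varphi$ representing $u$. We have $\|u\|\le C\|u\|_*$. For the minimal $\varphi$, put $\xi_u=\int\varphi\,d\beta$. For $s>0$, the function $P_s\phi$ is smooth along $\mathbb K$, and
$$DP_s\phi(z)[u]=s^{-1/2}\,\mathbb E[\phi(z+\sqrt s\,G)\,\xi_u]. \tag{6.1}$$

The jumps $g(\zeta)$ need not lie in $\mathbb K$. The next lemma decomposes them into pieces that do.

**Lemma 6.1.** *For $\Lambda$-a.e. $\zeta$ there are $d_k(\zeta)\in\mathbb K$, $k\ge0$, whose partial sums $g_j=\sum_{k\le j}d_k$ satisfy $\|g_j\|\le C$ and $g_j\to g$ in $\mathbb H$, and such that*
$$\int\Big(\sum_k|d_k|^{1/3}\|d_k\|_*^{2/3}\Big)^3d\Lambda\le C .$$

**Proof of Theorem 6.1.** Put $X=\langle c\cdot q\rangle-V(y_0)$. For $\theta\in(0,1]$ and $v\in\mathbb D$, let
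$$W_\theta=P_{\theta^2\varepsilon}V,\qquad W_{\theta,v}(y)=W_\theta(y+\delta v),\qquad \omega=\frac{1+\|v\|}\theta .$$
By (4.1), $|D^2W_\theta(z)[u,u']|\le C(1+|z|)|u||u'|$ for $u,u'\in\mathbb K$. This form extends to the closure of $\mathbb K$ in $\mathbb H$, which contains $g(\zeta)$ for a.e. $\zeta$. The heat equation for $P_s$ and (4.2) give
$$\tfrac12\int D^2W_\theta(z)[g,g]\,d\Lambda=P_{\theta^2\varepsilon}\ell(z),\qquad z\in\mathbb D .$$

Define the local error and its weighted size by
$$e_\theta(z)=\mathcal J_\Lambda W_\theta(z)-\tfrac12\int D^2W_\theta(z)[g,g]\,d\Lambda,\qquad \mathcal E=\sup_{\theta,v}\ \omega^{-5}\langle|e_\theta(y+\delta v)|\rangle .$$
Since $|e_\theta(z)|\le C(1+|z|)$, the quantity $\mathcal E$ is finite. Put
$$\Theta=\bar D+(X^++\mathcal E)/\varepsilon .$$
Our aim is to show that $\mathcal E\le C\varepsilon\Theta^{1/2}$.

*Step 1: the drift of $W_{\theta,v}$.* Let $\tilde v=v+\theta G$ and $z=y_t+\delta\tilde v$. Let $\mathbb E_G$ denote expectation over $G$ alone. By (5.3) and the definition of $\ell$,
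$$(\mathcal L_t-\gamma)W_{\theta,v}+c\cdot q_t=\mathbb E_G\big[q_t\cdot M(z)-H(z)-\delta DV(z)[\tilde v']\big]+e_\theta(y_t+\delta v)+O\big(\varepsilon D_tY_t(1+\|v\|)\big). \tag{6.2}$$
Since $|q_t|_1=x_t^+$,
$$q_t\cdot M(z)-H(z)=\sum_iq_{i,t}(M_i-\underline M)(z)+\big(x_t^+-(x_t+\delta\tilde v(0))^+\big)\underline M(z).$$
Let $\Gamma_t(\theta,v)\ge0$ be the $\mathbb E_G$-expectation of the first term on the right. Define the linear functional
$$L_t(v)=-1\{x_t>0\}\,v(0)\,\underline M(y_t)-DV(y_t)[v'] .$$
Then (6.2) becomes
$$(\mathcal L_t-\gamma)W_{\theta,v}=-c\cdot q_t+\delta L_t(v)+\rho_t(\theta,v), \tag{6.3}$$
where $\rho_t(\theta,v)=\Gamma_t(\theta,v)+e_\theta(y_t+\delta v)+r_t(\theta,v)$. By (4.1) and the boundedness of $\underline M$,
$$|r_t|\le C\,\mathbb E_G\Big[\delta|\tilde v(0)|\,1\{|x_t|\le\delta|\tilde v(0)|\}+\varepsilon Y_t\|\tilde v\|^2\Big]+C\varepsilon D_tY_t(1+\|v\|).$$
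By (5.5), $\langle|r(\theta,v)|\rangle\le C\varepsilon\bar D\omega^2$.

*Step 2: an $L^1$ bound on the residual.* By (5.2) and (6.3),
$$\langle c\cdot q\rangle=W_\theta(y_0+\delta v)+\delta\langle L(v)\rangle+\langle\rho(\theta,v)\rangle. \tag{6.4}$$
Add this identity for $v$ and for $-v$. Convexity gives $W_\theta(y_0+\delta v)+W_\theta(y_0-\delta v)\ge2V(y_0)$. Hence
$$\langle\rho(\theta,v)+\rho(\theta,-v)\rangle\le2X .$$
The terms $\Gamma_t(\theta,\pm v)$ are nonnegative, and the other terms of $\rho$ are already bounded in $L^1$. Therefore
$$\langle|\rho(\theta,v)|\rangle\le C\varepsilon\Theta\omega^5. \tag{6.5}$$

*Step 3: an energy estimate for second derivatives.* Fix $u_1,u_2,u_3\in\mathbb K$ with $\|u_k\|_*=1$. Put
$$\kappa=|u_2||u_3|\le C,\qquad\vartheta=\theta/\sqrt3,\qquad s=\vartheta^2\varepsilon .$$
By (6.1),
$$w(z):=D^2P_{2s}V(z)[u_2,u_3]=s^{-1}\,\mathbb E_G[W_\vartheta(z+\sqrt s\,G)\chi],\qquad\chi=\xi_{u_2}\xi_{u_3}-\mathbb E\,\xi_{u_2}\xi_{u_3}.$$
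From (4.1),
$$|w(z)|\le C\kappa(1+|z|),\qquad|w(z)-w(z')|\le C\kappa^{1/2}s^{-1/2}(1+|z|)\,|z-z'|. \tag{6.6}$$
For the second bound, apply (6.1) in whichever of the directions $u_2,u_3$ has the larger $\mathbb H$ norm.

Let $w_v(y)=w(y+\delta v)$. The variable $\chi$ is orthogonal to affine functions of $G$. So the first two terms on the right of (6.3) drop out, and
$$(\mathcal L_t-\gamma)w_v=s^{-1}\,\mathbb E_G[\chi\,\rho_t(\vartheta,v+\vartheta G)].$$
By (6.5) and (6.6), $\langle|\mathcal Lw_v|\rangle\le C\Theta\omega^7$.

Now apply (5.2) to $\Psi(w_v)$, where $\Psi(r)=(\kappa^2+r^2)^{1/2}$. We have $|\Psi'|\le1$. On the range $|r|\le C\kappa Y_t\omega$ allowed by (6.6), we also have $\Psi''\ge(C\kappa Y_t^3\omega^3)^{-1}$. Put
$$\psi_z(\zeta)=\varepsilon^{-2}\big(w(z+\varepsilon g(\zeta))-w(z)\big)^2 .$$
Taylor's formula in the jump term gives
$$\mathcal L_t\Psi(w_v)\ge-|\mathcal L_tw_v|+\frac1{C\kappa Y_t^3\omega^3}\int\psi_{y_t+\delta v}\,d\Lambda_t .$$
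Since $\langle\mathcal L\Psi(w_v)\rangle\le\gamma\langle\Psi(w_v)\rangle\le C\omega$, it follows that
$$\Big\langle Y_t^{-3}\int\psi_{y_t+\delta v}\,d\Lambda_t\Big\rangle\le C\kappa\Theta\omega^{10}.$$

By (6.6), the supremum and the Lipschitz constant of $\psi_{y_t+\delta v}$ are at most $C\kappa\varepsilon^{-1}Y_t^2\omega^2$. Replacing $\Lambda_t$ by $\Lambda$ therefore changes the left side by at most $C\kappa\omega^2\bar D$. With $\mathcal Q(z)=\int\psi_z\,d\Lambda$, we have proved
$$\langle Y^{-3}\mathcal Q(y+\delta v)\rangle\le C\kappa\Theta\omega^{10}\qquad\text{for every }v\in\mathbb D. \tag{6.7}$$

*Step 4: third derivatives.* Since $W_\theta=P_{3s}V$, (6.1) gives
$$D^3W_\theta(z)[u_1,u_2,u_3]=s^{-1/2}\,\mathbb E[w(z+\sqrt s\,G)\,\xi_{u_1}].$$
Couple $\sqrt s\,G$ with $\Xi_s$ as in Lemma 5.1. By (6.6), replacing $w(z+\sqrt s\,G)$ by $w(z+\Xi_s)$ changes the right side by at most $C\kappa^{1/2}\theta^{-2}(1+|z|)$.

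The Poincaré inequality for Poisson processes [19, Theorem 18.7] bounds the variance of a Poisson functional by the expected integral, against the intensity, of its squared add-one increment. Here it gives
$$\operatorname{Var}w(z+\Xi_s)\le s\,\mathbb E\mathcal Q(z+\Xi_s).$$
As $\xi_{u_1}$ is standard normal, we conclude that
$$|D^3W_\theta(z)[u_1,u_2,u_3]|\le\big(\mathbb E\mathcal Q(z+\Xi_s)\big)^{1/2}+C\kappa^{1/2}\theta^{-2}(1+|z|).$$

Take $z=y_t+\delta v$. Apply (6.7) with $v+\Xi_s/\delta$ in place of $v$, and average over $\Xi_s$. The Cauchy–Schwarz inequality and (5.1) then give
$$\langle|D^3W_\theta(y+\delta v)[u_1,u_2,u_3]|\rangle\le C\Theta^{1/2}\omega^5\,(|u_2||u_3|)^{1/2}.$$
The left side is symmetric and homogeneous in $u_1,u_2,u_3$. Taking the geometric mean over the three choices of $u_1$, we obtain, for all $u_k\in\mathbb K$,
$$\langle|D^3W_\theta(y+\delta v)[u_1,u_2,u_3]|\rangle\le C\Theta^{1/2}\omega^5\prod_{k=1}^3|u_k|^{1/3}\|u_k\|_*^{2/3}. \tag{6.8}$$

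*Step 5: closing the estimate.* The integrand that defines $e_\theta(z)$ is continuous in $g$ on the closure of $\mathbb K$. Taylor's formula along $g_j\in\mathbb K$ and Fatou's lemma give
$$\langle|e_\theta(y+\delta v)|\rangle\le\varepsilon\liminf_{j\to\infty}\int\!\!\int_0^1\big\langle\big|D^3W_\theta\big(y+\delta(v+r\delta g_j)\big)[g_j,g_j,g_j]\big|\big\rangle\,dr\,d\Lambda .$$
Expand $g_j=\sum_{k\le j}d_k$ in each of the three slots, and apply (6.8) and Lemma 6.1. The right side is at most $C\varepsilon\Theta^{1/2}\omega^5$. Thus $\mathcal E\le C\varepsilon\Theta^{1/2}$. Since $\mathcal E$ is finite, solving this inequality gives
$$\mathcal E\le C\varepsilon\bar D+\tfrac12X^+. \tag{6.9}$$

For the lower bound, use (6.4) with $\theta=1$ and $v=0$. Since $W_1\ge V$, it gives $X\ge-\mathcal E-C\varepsilon\bar D$. If $X<0$, then (6.9) yields $X\ge-C\varepsilon\bar D$.

For the upper bound, use (6.2) with $\theta=1$ and $v=0$. By (4.1), $W_1(y_0)\le V(y_0)+C\varepsilon$ and $|\delta\,\mathbb E_GDV(z)[G']|\le C\varepsilon Y_t$. Hence
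$$X\le\langle q\cdot P_\varepsilon M(y)-P_\varepsilon H(y)\rangle+\mathcal E+C\varepsilon\bar D .$$
By (4.3), and by (5.4) applied to $H$, both operators $P_\varepsilon$ can be removed at a cost of $C\varepsilon\bar D$. Since $q_t\cdot M(y_t)-H(y_t)=\Gamma_t$, (6.9) gives
$$X\le\langle\Gamma\rangle+\tfrac12X^++C\varepsilon\bar D .$$
This completes the proof. ∎

## 7. Concluding remarks

**Exponential service times.** In this case
$$y_t(s)=\varepsilon\sum_i\big(X_i(t)-n\lambda_i/\mu_i\big)e^{-\mu_is}+\varepsilon(n-N),$$
where $X_i$ is the number of class-$i$ jobs in the system. One completion mark per class suffices, and ages play no role. Equation (2.3) then holds for preemptive policies as well. So does Lemma 2.2, whose proof needs only $b=0$. Theorem 2.1 therefore remains true with $V^n$ the preemptive optimum. This is the comparison made in [3], with a constant in place of $\log^kn$ and an index policy in place of a tracking policy.

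**The error in the value cannot be $o(1)$ in general.** Take two exponential classes with unit service rate and costs $(c_1,1)$, where $c_1\in\{1,2\}$. The function $V$ is the same for both values of $c_1$.

Let $\Delta$ be the smaller of the number of idle servers and the number of waiting jobs. The total number of jobs dominates that of the $M/M/N$ queue, $X^0$, under a coupling. So the two optimal costs differ by at least $\inf_\pi\langle Q_1+\Delta\rangle$.

The event that all servers are busy and $Q_1\ge1$ ends at rate at most $N$. It begins at rate $n\lambda_1$ when all servers are busy and $Q_1=0$. Hence $\langle Q_1+\Delta\rangle\ge C^{-1}\langle1\{X^0>N\}\rangle$, which stays bounded away from zero by [14]. Thus $V^n-\sqrt n\,V$ fails to vanish for at least one value of $c_1$.

**Scope.** The proof uses Poisson arrivals, discounting and Assumption 2.1. It also uses the positivity of the kernels $f_i$, through Lemma 3.1, and abandonment can destroy this positivity. We have not treated networks, average costs or the numerical computation of $V$. Theorem 2.1 does specify the accuracy that such a computation needs: index errors of order $n^{-1/2}$ preserve the bounded gap.

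## Appendix

**Proof of Lemma 2.1.** Drop the class index, and put $A=1+a$ and $k=h(a)-h(a+s)$. Then
$$\partial_ag_a=kg_a,\qquad\partial_sg_a=-h(a+s)g_a,\qquad0\le g_a\le1 .$$
Assumption 2.1 gives $|k|\le CsA^{-1-\eta}$ and $|\partial_ak|\le CsA^{-2-\eta}$. Differentiating, we find
$$|\partial_s^j\partial_ag_a(s)|\le C(1+s)A^{-1-\eta}\quad(j\le2),\qquad|\partial_s^j\partial_a^2g_a(s)|\le C(1+s)^2A^{-2-\eta}\quad(j\le1).$$
Therefore $\|g_a\|\le C$, $\|\partial_ag_a\|\le CA^{-1-\eta}$ and $|\partial_a^2g_a|\le CA^{-2-\eta}$.

Use the variable $A^{-\eta/2}\in(0,1]$. In this variable, the first derivative of $g_a$ is $O(A^{-\eta/2})$ in $\mathbb D$, and the second derivative is bounded in $\mathbb H$. So the arc $-g_{i,\cdot}$ extends to the closed interval with the required regularity. Place these $I$ arcs and the $I$ points $g_{i,0}$ on disjoint parts of $[0,1]$, by affine changes of variable. Join them by cubic Hermite interpolation. ∎

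**Proof of Lemma 2.2.** Let
$$\hat\nu_i(t,da)=\varepsilon\big(\nu_i(t,da)-n\lambda_i\bar F_i(a)\,da\big),\qquad T_i(t,b)=\hat\nu_i(t,[b,\infty)).$$
Then
$$y_0=\sum_i\Big(\int g_{i,a}\,\hat\nu_i(0,da)+q_{i,0}\bar F_i\Big)+\varepsilon(n-N).$$
Integration by parts in $a$, together with (2.1), gives $\|y_0\|\le C$. Similarly, integrating $\psi(\zeta_i(a))h_i(a)$ by parts against $\hat\nu_i(t)$ gives
$$D_t\le C\sum_i\Big(|T_i(t,0)|+\int_0^\infty(1+b)^{-1-\eta/2}|T_i(t,b)|\,db\Big). \tag{A.1}$$

Fix $t$ and $b\le t$. For $u\le t-b$, consider
$$\int g_{i,a}(t-u)\,\nu_i(u,da)+Q_i(u)\bar F_i(t-u).$$
This process is unaffected by admissions. Its drift is $Q_i(u)f_i(t-u)+n\lambda_i\bar F_i(t-u)$.

At time $t-b$, discard the waiting jobs. From then on, sum $g_{i,a}(t-u)$ only over the surviving jobs that were in service at time $t-b$. This sum is a martingale with terminal value $\nu_i(t,[b,\infty))$. For $b>t$, follow from time $0$ the jobs of initial age at least $b-t$. In both cases,
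$$\begin{aligned}T_i(t,b)={}&\int_{[(b-t)^+,\infty)}g_{i,a}(t)\,\hat\nu_i(0,da)+\varepsilon\,m_i(t,b)\\&+1\{b\le t\}\Big(q_{i,0}\bar F_i(t)-q_{i,t-b}\bar F_i(b)+\int_0^{t-b}q_{i,u}f_i(t-u)\,du\Big).\end{aligned}$$

Here $m_i(t,b)$ is the terminal value of a martingale whose jumps have size at most one and occur at rate at most $Cn$. So $\varepsilon m_i(t,b)$ has $L^p$ norm at most $C_p(1+t)^{1/2}$. The first integral is at most $C(1+t)$ in absolute value, by (2.1) and the bound on $\partial_ag_{i,a}(t)$. Substituting into (A.1) and using Minkowski's inequality proves the lemma. ∎

**Proof of Lemma 5.1.** We use a theorem of Rio [21]; see also [8]. If the $X_k$ are independent and centered, with total variance $\sigma^2>0$, then the squared quadratic Wasserstein distance between $\sum X_k$ and $N(0,\sigma^2)$ is at most $C\sigma^{-2}\sum\mathbb EX_k^4$, with $C$ absolute. So the quantile coupling of a centered binomial variable with the normal variable of the same variance has mean square error at most $C$. By passing to the limit, the same holds for Poisson variables.

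Let $\mu=s\varepsilon^{-2}\Lambda$, and let $\beta^\mu$ be white noise with intensity $\mu$. We construct Poisson counts $\mathcal P(J)$ with means $\mu(J)$ on the dyadic intervals $J$. Take $\mathcal P([0,1])$ to be the quantile transform of $\beta^\mu([0,1])$.

If $J$ has halves $J_0,J_1$ of positive mass, put
$$p_J=\mu(J_1)/\mu(J),\qquad\beta_J=\beta^\mu(J_1)-p_J\beta^\mu(J).$$
The $\beta_J$ are independent of one another and of $\beta^\mu([0,1])$, with variances $\mu(J)p_J(1-p_J)$. Given $\mathcal P(J)$, let $\mathcal P(J_1)$ be the $\operatorname{Bin}(\mathcal P(J),p_J)$ quantile transform of $\beta_J$. If a half has zero mass, the split is deterministic.

The errors $X_J=\mathcal P(J_1)-p_J\mathcal P(J)-\beta_J$ are martingale differences when ordered by level. Moreover,
$$\mathbb EX_J^2\le C+2\,\mathbb E\big(\sqrt{\mathcal P(J)}-\sqrt{\mu(J)}\big)^2\le C .$$
Let $\bar g_J$ be the $\mu$-average of $g$ over $J$. Expanding $g$ in the Haar basis of $L^2(\mu)$ gives
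$$\mathbb E\Big|\int g\,d(\mathcal P-\mu-\beta^\mu)\Big|^2\le C+C\sum_J|\bar g_{J_1}-\bar g_{J_0}|^2\le C+C\sum_j2^j4^{-j}.$$
Multiplying by $\varepsilon^2$ proves the lemma. ∎

**Proof of Lemma 5.2.** Let
$$\tilde G=\xi_0g(0)+\int_0^1\dot g(\zeta)\,d\tilde\beta(\zeta)+\sum_{k\ge1}2^{-k}\xi_kb_k .$$
Here $\tilde\beta$ is a Brownian motion, the $\xi_k$ are standard normal, all are independent, and $(b_k)$ is an orthonormal basis of $\mathbb D$. The Cameron–Martin space of $\tilde G$ is dense in $\mathbb H$ and contains every $g(\zeta)$ with norm at most $\sqrt2$.

The function $\tilde\phi=\mathbb E\phi(\cdot+\varepsilon\tilde G)$ is locally Lipschitz and has a bounded linear derivative along that dense subspace. It is therefore a test function. The Cameron–Martin formula gives
$$|D\tilde\phi(y+r\varepsilon g(\zeta))-D\tilde\phi(y)|\le Cr(1+|y|)^2,\qquad r\in[0,1]. \tag{A.2}$$

Put $\Pi_s\tilde\phi=\mathbb E\tilde\phi(\cdot+\Xi_s)$ and
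$$\phi^\sharp=\varepsilon^{-1}\int_0^\varepsilon\Pi_s\tilde\phi\,ds .$$
By Lemma 5.1, $|\Pi_s\tilde\phi-P_s\phi|(y)\le C\varepsilon(1+|y|)^2$ for $0\le s\le\varepsilon$. This proves the first claim.

For the second claim, Kolmogorov's equation gives
$$\mathcal J_\Lambda\phi^\sharp=\varepsilon^{-1}(\Pi_\varepsilon\tilde\phi-\tilde\phi)=\varepsilon^{-1}(P_\varepsilon\phi-\phi)+O\big((1+|y|)^2\big).$$
The bound (A.2) passes to $\phi^\sharp$. So (5.3), with $L=CY_t^2/\varepsilon$, shows that replacing $\Lambda$ by $\Lambda_t$ costs at most $CD_tY_t^2$. Finally, $|D\phi^\sharp(y_t)[y_t'+q_t\cdot f]|\le CY_t^3$. ∎

**Proof of Lemma 6.1.** Let $g_j$ be the projection of $g$, in $L^2(\Lambda)$, onto the functions that are affine on each dyadic interval of length $2^{-j}$. Let $\varphi_1,\dots,\varphi_m$ be an orthonormal basis of the scalar functions of this kind, so that $m\le2^{j+1}$. Then
$$g_j(\zeta)=\sum_l\varphi_l(\zeta)\int\varphi_lg\,d\Lambda\in\mathbb K,\qquad\int\|g_j\|_*^2\,d\Lambda\le\int\sum_l\varphi_l^2\,d\Lambda\le2^{j+1}.$$

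If $\Lambda$ restricted to a dyadic interval $J$ is a point mass, then $g_j=g$ a.e. on $J$. Otherwise, on $J$,
$$g_j(\zeta)=\bar g_J+(\zeta-\bar\zeta_J)\sigma_J,$$
where bars denote $\Lambda$-averages over $J$ and
$$\sigma_J=\frac{\iint_{J^2}(\zeta-\zeta')(g(\zeta)-g(\zeta'))\,d\Lambda\,d\Lambda}{\iint_{J^2}(\zeta-\zeta')^2\,d\Lambda\,d\Lambda}.$$
The slope $\sigma_J$ is a weighted average of difference quotients of $g$ on $J$. Hence $\|\sigma_J\|\le C$, and $|\sigma_J-\dot g(\zeta)|\le C2^{-j}$ for $\zeta\in J$. It follows that $\|g_j\|\le C$ and $|g_j-g|\le C4^{-j}$ a.e.

Put $d_0=g_0$ and $d_k=g_k-g_{k-1}$. Then $\int|d_k|\,\|d_k\|_*^2\,d\Lambda\le C4^{-k}2^k$. Minkowski's inequality in $L^3(\Lambda)$ completes the proof. ∎
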